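\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\SD}{\mathrm{SD}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjx}[thmx]{Conjecture}
\theoremstyle{definition}
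\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Horawa--Prasanna theorem on motivic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horawa and Prasanna defined an action of a motivic cohomology group on the coherent cohomology of a Siegel modular form of weight $(k,2)$, and deduced its rationality from conjectures of Beilinson and Deligne. We give a shorter proof of their theorem from the same automorphic inputs. Their computation with period matrices is replaced by the formula for the determinant of a symmetric square, and the functional equation of the adjoint $L$-function is not used. We also observe that the adjoint conductor may be deleted from their conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

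Prasanna and Venkatesh~\cite{PV} conjectured that motivic cohomology is responsible for the appearance of one Hecke eigensystem in several cohomological degrees. Horawa and Prasanna~\cite{HP} formulated a counterpart for the coherent cohomology of Siegel threefolds. Their main theorem derives it from standard conjectures on special values of $L$-functions. The purpose of this note is to simplify the proof.

Throughout, $a\sim b$ means that $a\in\Q^\times b$.

\subsection{Siegel modular forms}

Fix a holomorphic cuspidal Siegel newform $f$ of weight $(k,2)$, with $k\geq2$ even, and of paramodular level $N$. We assume that $f$ has rational coefficients and trivial central character, and that it is neither CAP nor endoscopic. On the Siegel threefold $X$, its eigensystem gives a rational class $[f]\in H^0(X_\Q,\E_{k,2})_f$ and a Whittaker-normalized class $[f^W]\in H^1(X_\C,\E_{k,2})_f$.

As in~\cite{HP}, we assume that the motive $M$ of $f$ exists. Its adjoint motive is $\Ad M=\Sym^2M(k-1)$, and there is a regulator
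\[
r_\D\colon H^1_\M:=H^1_\M((\Ad M)_\Z,\Q(1))\longrightarrow H^1_\D:=H^1_\D((\Ad M)_\R,\R(1)).
\]
The target is a real line. Horawa and Prasanna single out generators $\delta$ of $H^1_\D$ and $\delta^\vee$ of its dual (Definition~\ref{def:delta}), and let $\delta^\vee$ act by $[f]\mapsto[f^W]$. When $r_\D\otimes\R$ is an isomorphism, this restricts to an action of $(H^1_\M)^\vee$.

\begin{conjx}[Horawa--Prasanna]\label{conj:A}
The action of $(H^1_\M)^\vee$ is rational. That is, for every non-zero $\alpha\in H^1_\M$,
\[
\frac{[f^W]}{\delta^\vee(r_\D(\alpha))}\in H^1(X_\Q,\E_{k,2})_f .
\]
\end{conjx}

\begin{thmx}[Horawa--Prasanna; Theorem~\ref{thm:main}]\label{thm:B}
Suppose that Beilinson's conjecture holds for $L(f,\Ad,1)$, and that Deligne's conjecture holds for one even and one odd non-vanishing twist $L(f,\psi_\pm,k-1)$ of the spin $L$-value. Then Conjecture~\ref{conj:A} holds.
\end{thmx}

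\subsection{Overview of the proof}

Let $\omega_1,\omega_2$ be a $\Q$-basis of $F^{k-1}M_\dR$. We express everything through one period, defined by the polarization:
\[
P\sim\det\big(\langle\omega_i,\overline{\omega}_j\rangle\big).
\]
For $M=H^1(A)$ with $A$ an abelian surface, it is the volume $\pi^{-2}\int_{A(\C)}\omega_1\wedge\omega_2\wedge\overline\omega_1\wedge\overline\omega_2$, up to $\Q^\times$.

The real and imaginary parts of $\omega_1,\omega_2$ form a basis of $M_\dR\otimes\R$. In this basis $\delta$ has rational coordinates, and the two subspaces that define Deligne cohomology are rational as well. Consequently the identity
\begin{equation}\label{eqn:sym}
\det(\Sym^2g)=(\det g)^{n+1}\qquad(g\in\GL_n),
\end{equation}
for $n=4$ and $n=2$, is enough to evaluate Beilinson's conjecture at $s=1$. The result is
\[
r_\D(\alpha)\sim\pi^{-6}P^{-2}L(f,\Ad,1)\,\delta .
\]
Since $\langle\delta,\delta\rangle\sim P$, this determines $\delta^\vee(r_\D(\alpha))$. Serre duality shows that the same number measures the failure of $[f^W]$ to be rational.

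\subsection{Comparison with previous work}

The idea of testing rationality by Serre duality is taken from~\cite{HP}. So is the choice of automorphic inputs: the algebraicity theorem of Loeffler--Pilloni--Skinner--Zerbes~\cite{LPSZ}, the Petersson norm formula of Chen--Ichino and Chen~\cite{CI,Chen}, and, for $k=2$, the non-vanishing theorem of Radziwi{\l\l}--Yang~\cite{RY}. We quote these results and do not simplify their proofs. Proposition~\ref{prop:cW} follows~\cite[\S5.1]{HP}, which builds on a method of Harris~\cite{Harris}.

What changes is the motivic argument, which occupies most of the proof in~\cite[\S\S5.3--5.4]{HP}. There, the comparison map is written out in terms of eight periods and its image is completed to a basis by an auxiliary vector. A $4\times4$ determinant is then expanded and factored, and the answer is moved from $s=0$ to $s=1$ by the functional equation. Proposition~\ref{prop:DR} replaces all of these steps. The factor $\sqrt{\Delta_{\Ad(f)}}$, which enters~\cite{HP} through the functional equation, is rational by a parity theorem of Serre~\cite{Serre}. For $\GL_2$, compare~\cite[Proposition~5.8]{Horawa}.

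Splitting holomorphic classes into their real and imaginary parts is a familiar device for critical values; see Deligne~\cite[\S7]{Deligne}, and Yoshida~\cite{Yoshida} for period relations for Siegel modular forms. Prasanna--Venkatesh~\cite{PV} and Oh~\cite{Oh} use polarizations to compute volumes in Deligne cohomology. Oh obtains a metric analogue of Theorem~\ref{thm:B}, which concerns norms of classes rather than their rationality.

\section{Preliminaries: Whittaker classes in coherent cohomology}\label{sec:prelim}

We recall the setting in which Conjecture~\ref{conj:A} is formulated; see~\cite[\S\S2, 4]{HP} and~\cite[\S5]{LPSZ}. The $f$-isotypic spaces
\[
H^1(X_\Q,\E_{k,2})_f\qquad\text{and}\qquad H^2(X_\Q,\E_{1,3-k})_f
\]
are $\Q$-lines, and Serre duality $\langle-,-\rangle_\SD$ is a perfect $\Q$-valued pairing between them.

Let $\Pi$ be the globally generic cuspidal representation of $\GSp_4(\A)$ with the same finite part as $f$. Its archimedean component is the limit of discrete series with Blattner parameter $(k,0)$. Let $\varphi\in\Pi$ be the normalized newform of Chen--Ichino. Thus $\varphi$ is a paramodular newvector with $W_p(1)=1$ at each prime $p$, and at infinity it is a lowest weight vector in a minimal $K$-type, with $W_\infty(1)$ given by~\cite[(1.2)]{CI}. The form $f^W$ is the right translate of $\varphi$ by $\operatorname{diag}(1,1,-1,-1)\in\GSp_4(\R)$. These forms define classes
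\[
[f^W]\in H^1(X_\C,\E_{k,2})_f,\qquad[\varphi]\in H^2(X_\C,\E_{1,3-k})_f .
\]

The passage from forms to classes involves archimedean scalars that depend only on $k$. We fix them by the two conventions of~\cite[\S\S2.2, 4.2]{HP}. First, $[\varphi]$ is Whittaker-$\Q$-rational in the sense of~\cite[\S10.2]{LPSZ}. Second,
\begin{equation}\label{eqn:SD}
\langle[f^W],[\varphi]\rangle_\SD\sim\pi^{-3}\|\varphi\|^2,
\end{equation}
where the Petersson norm is taken for the Tamagawa measure. These conditions determine both classes up to $\Q^\times$. Other conventions would multiply $[f^W]$ by a constant depending only on $k$.

\begin{definition}
The \emph{Whittaker period} $c^W\in\C^\times/\Q^\times$ is defined by $[\varphi]/c^W\in H^2(X_\Q,\E_{1,3-k})_f$.
\end{definition}

\section{Motives and the conjectures of Deligne and Beilinson}

\subsection{The motive $M$}\label{subsec:M}

Put $w=k-1$, an odd integer. The motive $M$ has rank $4$ and Hodge types $(w,0)$ and $(0,w)$. The $L$-functions of $M$ and $\Ad M$ are the spin and adjoint $L$-functions of $f$, which we write without archimedean factors.

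We regard $M_B$ and $M_\dR$ as rational structures on one complex vector space $M_\C$. A Tate twist by $n$ multiplies the Betti structure by $(2\pi i)^n$ and shifts the Hodge filtration. Let $M_B=V^+\oplus V^-$ be the eigenspace decomposition for the infinite Frobenius $F_\infty$, and let $v\mapsto\overline v$ be complex conjugation with respect to $M_B$. Conjugation with respect to $M_\dR$ is $v\mapsto F_\infty\overline v$ \cite[1.4]{Deligne}, so
\[
M_{\dR,\R}=V^+_\R\oplus iV^-_\R .
\]
The plane $F=F^wM_\dR$ satisfies $M_\C=F_\C\oplus\overline{F_\C}$.

Fix a polarization $M\otimes M\to\Q(-w)$. It is a non-degenerate alternating form $\langle-,-\rangle$ on $M_\C$, with values in $\Q$ on $M_\dR$ and in $(2\pi i)^{-w}\Q$ on $M_B$. The plane $F$ is isotropic because the form respects Hodge filtrations. The spaces $V^\pm$ are isotropic because $F_\infty=-1$ on $\Q(-w)$; in particular, each has dimension $2$.

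Choose a $\Q$-basis $\omega_1,\omega_2$ of $F$ and write
\[
\omega_j=x_j+y_j,\qquad\overline\omega_j=x_j-y_j,\qquad x_j\in V^+_\R,\quad y_j\in iV^-_\R .
\]
Then $x_1,x_2,y_1,y_2$ is a basis of $M_{\dR,\R}$. Set
\[
h_{ij}=\langle x_i,y_j\rangle,\qquad P=\det(h_{ij})\in\R^\times .
\]
Since $0=\langle\omega_1,\omega_2\rangle=h_{12}-h_{21}$, the matrix $(h_{ij})$ is symmetric.

Deligne's period $c^\pm=c^\pm(M(w))$ is the determinant, in rational bases, of
\begin{equation}\label{eqn:cpm}
\big((2\pi i)^wV^\mp\big)\otimes\C\longrightarrow(M_\dR/F)\otimes\C .
\end{equation}

\begin{lemma}\label{lemma:P}
The following hold up to $\Q^\times$.
\begin{enumerate}
\item The determinant of $(x_1,x_2)$ in a basis of $V^+$ is $c^+$, and that of $(y_1,y_2)$ in a basis of $V^-$ is $c^-$.
\item The determinant of $(x_1,x_2,y_1,y_2)$ in a basis of $M_\dR$ is $P$.
\item $c^+c^-\sim\pi^{2w}P$.
\end{enumerate}
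\end{lemma}

\begin{proof}
The polarization makes $M_\dR/F$ the $\Q$-dual of $F$, and $(2\pi i)^wV^\mp$ the $\Q$-dual of $V^\pm$. Hence~\eqref{eqn:cpm} is the transpose of the projection $F_\C\to V^\pm_\C$, which gives (1).

The Pfaffian of the Gram matrix is an alternating $4$-form on $M_\C$. Its value on $(x_1,x_2,y_1,y_2)$ is $\pm P$. Its value on a basis of $M_\dR$ lies in $\Q^\times$, which gives (2). Its value on a basis of $M_B$ lies in $(2\pi i)^{-2w}\Q^\times$, which together with (1) gives (3).
\end{proof}

For a primitive Dirichlet character $\psi$ with Gauss sum $G(\psi)$, put
\[
\mathcal L(\psi)=L(f,\psi,w)/G(\psi)^2 .
\]
For the twist of $M(w)$ by $\psi$, a motive with coefficients in $\Q(\psi)$, the conjecture~\cite[2.8]{Deligne} reads as follows.

\begin{conjecture}[Deligne]\label{conj:Deligne}
If $\psi(-1)=\pm1$, then $\sigma\big(\mathcal L(\psi)/c^\pm\big)=\mathcal L(\psi^\sigma)/c^\pm$ for all $\sigma\in\Aut(\C)$.
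\end{conjecture}

\subsection{The motive $\Ad M$}

Let $S=\Sym^2M$, so that $(\Ad M)(1)=S(k)$. We write elements of $S_\C$ as quadratic polynomials in elements of $M_\C$. We have $F^kS_\dR=\Sym^2F$. Since $k$ is even, the $F_\infty$-invariants of $S(k)_B$ are
\[
B=(2\pi i)^k\big(\Sym^2V^+\oplus\Sym^2V^-\big).
\]
The standard presentation of Deligne cohomology is therefore
\[
0\longrightarrow B_\R\longrightarrow(S_\dR/\Sym^2F)_\R\longrightarrow H^1_\D\longrightarrow0,
\]
with terms of dimension $6$, $7$ and $1$. Taking determinants gives a $\Q$-line $\DR\subseteq H^1_\D$. Explicitly, let $b_1,\dots,b_6$ be a basis of $B$. Then $v\in S_{\dR,\R}$ represents a generator of $\DR$ if and only if
\begin{equation}\label{eqn:DR}
\det(b_1,\dots,b_6,\ \omega_1^2,\ \omega_1\omega_2,\ \omega_2^2,\ v)\in\Q^\times,
\end{equation}
where the determinant is taken in a basis of $S_\dR$.

\begin{conjecture}[Beilinson, at $s=1$]\label{conj:Beilinson}
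The map $r_\D\otimes\R$ is an isomorphism, and
\[
r_\D(H^1_\M)=L(f,\Ad,1)\cdot\DR .
\]
\end{conjecture}

This is the second of the two equivalent forms of the conjecture stated in~\cite[\S3]{HP}.

\section{The motivic action}

The polarization of $M$ induces the symmetric form
\[
\langle ab,cd\rangle=\langle a,c\rangle\langle b,d\rangle+\langle a,d\rangle\langle b,c\rangle
\]
on $S_\C$. The vectors of Hodge type $(w,w)$ in $V^+_\R\cdot iV^-_\R\subseteq S_{\dR,\R}$ form a line that maps isomorphically onto $H^1_\D$. Restriction to this line defines the pairing on $H^1_\D$. Let $\Delta=\Delta_{\Ad(f)}$ be the conductor of the adjoint Galois representation.

\begin{definition}[{\cite[\S4.3]{HP}}]\label{def:delta}
The \emph{natural generator} of this line and the \emph{dual natural generator} are
\[
\delta=\omega_1\overline\omega_2-\omega_2\overline\omega_1=2(x_2y_1-x_1y_2),
\qquad
\delta^\vee=\frac{\pi^{2k}}{\sqrt\Delta}\,\langle\delta,-\rangle .
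\]
\end{definition}

In~\cite{HP} the generator is called $\delta'$ in $S$ and $\delta$ in $S(w)$, and a power of $2\pi i$ records the twist. The pairing with the regulator is the same for both \cite[\S5.4]{HP}. With our convention for Tate twists they are the same vector.

Call a pair of Dirichlet characters $(\psi_+,\psi_-)$ \emph{admissible} if $\psi_\pm(-1)=\pm1$ and $L(f,\psi_\pm,w)\neq0$.

\begin{theorem}\label{thm:main}
Admissible pairs exist. Assume Conjecture~\ref{conj:Deligne} for the two characters of one admissible pair. Then Conjecture~\ref{conj:Beilinson} implies Conjecture~\ref{conj:A}. If $r_\D\otimes\R$ is an isomorphism, the converse also holds.
\end{theorem}

\begin{remark}
The introduction of~\cite{HP} describes $\psi_\pm$ as quadratic. For $k\geq4$ they may be chosen so, since every pair with the right parities is admissible. For $k=2$, any admissible quadratic pair will do, but the existence proof, here as in~\cite[\S5.1]{HP}, gives no control on the orders of the characters.
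\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The Whittaker period}

\begin{theorem}[{Loeffler--Pilloni--Skinner--Zerbes \cite[Proposition~10.3]{LPSZ}}]\label{thm:LPSZ}
If $\psi_\pm(-1)=\pm1$, then for all $\sigma\in\Aut(\C)$,
\[
\sigma\left(\frac{\mathcal L(\psi_+)\mathcal L(\psi_-)}{\pi^{4w}c^W}\right)=\frac{\mathcal L(\psi_+^\sigma)\mathcal L(\psi_-^\sigma)}{\pi^{4w}c^W}.
\]
\end{theorem}

The power of $\pi$ comes from the archimedean factor $\Gamma_\C(w)^2\sim\pi^{-2w}$ of each completed $L$-value. The paper~\cite{LPSZ} is written for regular weights; for the extension to weight $(k,2)$, see~\cite[\S\S3.1, 3.3]{LZ}.

\begin{proposition}\label{prop:cW}
Admissible pairs exist. If Conjecture~\ref{conj:Deligne} holds for one of them, then $c^W\sim\pi^{-2w}P$.
\end{proposition}

\begin{proof}
As $\Pi$ is generic and not endoscopic, its transfer $\Pi'$ to $\GL_4$ is unitary and cuspidal \cite[Theorem~12.1]{GT}. We have $L(f,\psi,w)=L(w/2,\Pi'\otimes\psi)$. For $k\geq4$ this is non-zero, because $w/2>1$ lies in the region where the Euler product converges absolutely~\cite{JS}. For $k=2$ we use~\cite[Theorem~1]{RY}: a unitary cuspidal representation of $\GL_4(\A)$ has infinitely many Dirichlet twists of each parity with non-zero central value.

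Now multiply the identities of Conjecture~\ref{conj:Deligne} for $\psi_+$ and $\psi_-$, and divide by the identity of Theorem~\ref{thm:LPSZ}. The $L$-values are non-zero and cancel. So $\pi^{4w}c^W/(c^+c^-)$ is fixed by $\Aut(\C)$, and hence is rational. Lemma~\ref{lemma:P}(3) finishes the proof.
\end{proof}

\subsection{The Petersson norm}

Let $\xi$ be the completed Riemann zeta function.

\begin{theorem}[{Chen--Ichino \cite[Theorem~2.1]{CI}, Chen \cite{Chen}}]\label{thm:CI}
We have
\[
\|\varphi\|^2\sim\pi^{3k+5}\,\frac{L_\infty(f,\Ad,1)\,L(f,\Ad,1)}{\xi(2)\xi(4)} .
\]
\end{theorem}

We quote this in the same generality as~\cite{HP}. Chen and Ichino express the norm through local constants and compute the archimedean one, limits of discrete series included. The rationality of the product of the finite constants is due to them for square-free $N$, and to Chen in general. Chen states his results for discrete series, but only his treatment of the finite places is needed; see~\cite[\S1.2]{Chen}.

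Here $L_\infty(f,\Ad,s)=\Gamma_\C(s+w)^3\,\Gamma_\R(s)\,\Gamma_\R(s+1)^3$, so $L_\infty(f,\Ad,1)\sim\pi^{-3k-3}$. Also $\xi(2)\xi(4)\sim\pi^3$. Therefore
\begin{equation}\label{eqn:norm}
\|\varphi\|^2\sim\pi^{-1}L(f,\Ad,1).
\end{equation}

\subsection{Beilinson's conjecture at $s=1$}

The next proposition is the main step. Its proof uses only the linear algebra of \S\ref{subsec:M}.

\begin{proposition}\label{prop:DR}
We have $\DR=\Q\cdot\pi^{-6}P^{-2}\delta$ and $\langle\delta,\delta\rangle=8P$.
\end{proposition}

\begin{proof}
Consider the ten vectors
\[
x_1^2,\ x_1x_2,\ x_2^2,\ y_1^2,\ y_1y_2,\ y_2^2,\qquad\omega_1^2,\ \omega_1\omega_2,\ \omega_2^2,\ \delta .
\]
Modulo the $\Q$-span of the first six, the last four are
\[
2x_1y_1,\qquad x_1y_2+x_2y_1,\qquad2x_2y_2,\qquad2(x_2y_1-x_1y_2).
\]
So the ten vectors have the same $\Q$-span as the ten quadratic monomials in $x_1,x_2,y_1,y_2$. By~\eqref{eqn:sym} with $n=4$ and Lemma~\ref{lemma:P}(2), their determinant in a basis of $S_\dR$ is $\sim P^5$.

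The first six vectors form a basis of $B_\R$. By~\eqref{eqn:sym} with $n=2$ and Lemma~\ref{lemma:P}(1),(3), their determinant in the basis $b_1,\dots,b_6$ is
\[
\sim(2\pi i)^{-6k}(c^+c^-)^3\sim\pi^{-6}P^3 .
\]
For $v=\delta$, the determinant in~\eqref{eqn:DR} is thus $\sim P^5/(\pi^{-6}P^3)=\pi^6P^2$. This proves the first claim.

Since $V^+$ and $V^-$ are isotropic, $\langle x_ay_b,x_cy_d\rangle=-h_{ad}h_{cb}$. Using $h_{12}=h_{21}$, we get
\[
\langle\delta,\delta\rangle=4\big(2h_{11}h_{22}-h_{12}^2-h_{21}^2\big)=8P.\qedhere
\]
\end{proof}

It remains to dispose of the conductor in Definition~\ref{def:delta}. We use Serre's theorem~\cite{Serre}: over a complete discretely valued field with perfect residue field, a Galois representation $\rho$ with finite image that is realizable over $\R$ has Artin exponent $a(\rho)\equiv a(\det\rho)\pmod2$.

\begin{lemma}\label{lemma:square}
The conductor $\Delta$ is a square.
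\end{lemma}

\begin{proof}
Let $(r,\mathsf N)$ be the $\GSp_4(\C)$-valued Weil--Deligne representation of $f$ at a prime $p$. Let $I$ be the inertia group and $\g=\mathfrak{sp}_4(\C)$. By the definition of the conductor,
\[
\operatorname{ord}_p\Delta=a(\Ad r|_I)+\operatorname{rank}\big(\ad\mathsf N\colon\g^I\to\g^I\big).
\]
As $\GSp_4$ is connected, $I$ acts on $\g$ through a finite subgroup of the special orthogonal group of the Killing form. Such a representation is realizable over $\R$ and has trivial determinant, so the first term is even. The Killing form is non-degenerate on $\g^I$ and $\ad\mathsf N$ is skew-symmetric for it, so the second term is even too.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible pairs exist by Proposition~\ref{prop:cW}. Put
\[
\Omega=\pi^{2k-6}P^{-1}L(f,\Ad,1),
\]
which is non-zero by~\eqref{eqn:norm}. By~\eqref{eqn:SD}, \eqref{eqn:norm} and Proposition~\ref{prop:cW},
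\[
\big\langle[f^W],\,[\varphi]/c^W\big\rangle_\SD\sim\frac{\pi^{-4}L(f,\Ad,1)}{\pi^{-2w}P}=\Omega .
\]
The class $[\varphi]/c^W$ is rational and Serre duality is a perfect pairing of $\Q$-lines. Hence $[f^W]/\Omega$ generates $H^1(X_\Q,\E_{k,2})_f$.

On the other hand, Proposition~\ref{prop:DR} and Lemma~\ref{lemma:square} give
\[
\delta^\vee\big(L(f,\Ad,1)\cdot\DR\big)=\Q\cdot\pi^{2k}\cdot\pi^{-6}P^{-2}L(f,\Ad,1)\cdot\langle\delta,\delta\rangle=\Q\,\Omega .
\]

Suppose that $r_\D\otimes\R$ is an isomorphism, as Conjecture~\ref{conj:Beilinson} asserts, and let $\alpha\in H^1_\M$ be non-zero. By the two computations above, Conjecture~\ref{conj:A} and Conjecture~\ref{conj:Beilinson} are each equivalent to $\delta^\vee(r_\D(\alpha))\sim\Omega$.
\end{proof}

\end{document}
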